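\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{varthm}{Theorem}

\title{Tatami tilings of regions without holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tatami tiling} covers a region of the square grid with monomers and dimers so that no four tiles meet at a point. Erickson, Ruskey, Schurch and Woodcock asked how hard it is to find the least number of monomers that a region needs. Erickson and Ruskey proved that it is NP-complete to decide whether this number is zero, and expected the same for regions without holes. We settle the case without holes. The tatami tilings with any given number of monomers can be counted in time polynomial in the perimeter. The existence of a tiling with no monomers can be decided in polynomial time even when the region is given by the binary coordinates of its corners. For this compact input, however, minimizing the number of monomers is NP-hard. The counting algorithm extends to any fixed number of holes.
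\end{abstract}

\noindent\textbf{Keywords:} tatami, monomer-dimer tiling, simply connected region, complexity

\section{How hard is it to pave a driveway?}

A \emph{region} is a finite union of unit grid cells with connected interior. Its \emph{holes} are the bounded components of its complement. A region without holes is a \emph{polygon}; its boundary is a simple closed curve. We tile regions with $1\times1$ \emph{monomers} and with horizontal and vertical $1\times2$ \emph{dimers}. A tiling is \emph{tatami} if no four tiles meet at a point.

Tatami tilings of rectangles are highly structured. The dimer-only ones were decomposed by Hickerson and counted by Ruskey and Woodcock \cite{RW}. Erickson, Ruskey, Schurch and Woodcock \cite{ERSW} allowed monomers, and showed that a tiling consists of patches of running bond separated by diagonal \emph{rays}. Their motivating problem was to pave an irregular driveway with as few monomers as possible. They asked for the complexity of this problem when the driveway is given by its boundary segments.

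Erickson and Ruskey \cite{ER} proved that it is NP-complete to decide whether a region has a dimer-only tatami tiling. The regions in their reduction have polynomial perimeter and many holes. They named the case of polygons as their main open question, and wrote that they believed it to be NP-complete too. Some tiling problems do stay hard without holes, such as tiling with a certain fixed set of rectangles \cite{PY}. We show that this one does not, unless $\mathrm P=\mathrm{NP}$.

The encoding of the region matters. A region with $n$ corners, written in binary, can have exponential perimeter $p$. Even for ordinary domino tilings it takes work to pass from algorithms polynomial in $p$ to algorithms polynomial in the size of this \emph{corner representation} \cite{AAAR}. We treat both encodings.

\subsection{Outline}

Section 2 describes the structure of tatami tilings beyond rectangles. Section 3 proves the three main results, which we state now. Let $T(R,m)$ be the number of tatami tilings of $R$ with $m$ monomers.

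\begin{varthm}
For a region $R$ with perimeter $p$ and $h$ holes, all the numbers $T(R,m)$ can be computed in time $2^{O(h)}p^{O(1+\sqrt h)}$. The same is true if some tiles are laid in advance.
\end{varthm}

For polygons this solves the driveway problem in time polynomial in the perimeter. It does the same for DeVos's ``paving consultant'' problem of completing a partial tiling \cite{E}. For dimer-only tilings we can remove the dependence on the perimeter.

\begin{varthm}
Given a polygon $R$ in the corner representation, one can decide in polynomial time whether $T(R,0)>0$.
\end{varthm}

The last result shows that this cannot be done for the full driveway problem, unless $\mathrm P=\mathrm{NP}$.

\begin{varthm}
Given a polygon $R$ in the corner representation and an integer $m$ in binary, it is NP-hard to decide whether $R$ has a tatami tiling with at most $m$ monomers.
\end{varthm}

Rays and bidimers are taken from \cite{ERSW}, and height functions from Thurston \cite{T}. The trains of Section 3.2 extend Hickerson's decomposition. Dynamic programming over canonical paths to the boundary has been used to count triangulations of point sets with few layers \cite{ABCR,MM}. In Theorem 1 the paths are long, and the point is that the tatami condition leaves very few possibilities for each. Section 4 lists some open problems.

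\section{The structure of tatami tilings: chains and diagrams}

The cell $(a,b)$ is $[a,a+1]\times[b,b+1]$, and it is black if $a+b$ is even. We write $E,N,W,S$ for the four unit vectors, and measure distances in the maximum norm. A cell $c$ \emph{points} in direction $d$ if $c$ and $c+d$ form a dimer. The \emph{label} of a cell is this direction, or the word ``monomer''. A lattice point is \emph{interior} if the four cells around it are in $R$. The tatami condition says that these four cells always contain a dimer. A cell is \emph{inner} if its four corners are interior.

\subsection{Chains and tracks}

Fix a tatami tiling of any region. Let $d$ and $e$ be perpendicular directions, and let $c_0$ point in direction $d$. The \emph{$(d,e)$-chain} from $c_0$ is defined as follows. As long as $c_i$ is inner, put $c_{i+1}=c_i-d+e$ if that cell points in direction $d$, and $c_{i+1}=c_i-d-e$ otherwise.

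\begin{lemma}\label{chain}
Every cell of the chain points in direction $d$. If the step from $c_i$ is $-d-e$, then $c_i-d+e$ points in direction $-e$, and all later steps are $-d-e$. Thus a chain bends at most once.
\end{lemma}
\begin{proof}
Let $c$ be inner and point in direction $d$. The block $\{c,\,c-d,\,c+e,\,c-d+e\}$ contains a dimer. This dimer avoids $c$, so it contains $c-d+e$, which therefore points in direction $d$ or $-e$. Likewise $c'=c-d-e$ points in direction $d$ or $e$. Suppose that $c-d+e$ points in direction $-e$. Then it is the partner of $c-d$, so $c'$ points in direction $d$. Also $c'-d+e=c-2d$ cannot point in direction $d$, so the step from $c'$, if there is one, is again $-d-e$.
\end{proof}

We use chains to give each cell $c$ an \emph{exit} through one of its sides. Ties in (E1) and (E2) are broken by a fixed order of the directions.
\begin{enumerate}
\item[(E1)] If $c$ has a side on $\partial R$, it exits through such a side.
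\item[(E2)] Any other cell that is not inner has a neighbour of type (E1), and exits to one.
\item[(E3)] An inner monomer exits to the west. An inner cell pointing $W$ or $S$ exits to its partner.
\item[(E4)] Let $c$ be inner and point in direction $d$, where $(d,e)$ is $(E,S)$ or $(N,W)$. It exits in direction $e$ if $c-(1,1)$ points in direction $d$, and in direction $-e$ otherwise.
\end{enumerate}
The \emph{track} of $c$ is the path obtained by following exits from $c$, together with the labels of the cells on it.

\begin{lemma}\label{track}
Every track leaves $R$. From $R$ alone, one can list in time polynomial in $p$ a set of $O(p)$ \emph{candidates} for each cell, which contains the track of that cell in every tatami tiling.
\end{lemma}
\begin{proof}
Suppose that an inner monomer, say $(0,0)$, has a monomer to its west. The two western corners of $(0,0)$ force horizontal dimers covering $(0,1)$ and $(0,-1)$. Its two eastern corners then force $(1,0)$ to point both $N$ and $S$, which is absurd. So within two steps a track reaches either a cell that is not inner or a cell of type (E4).

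A cell of type (E4) exits to the partner of the next cell in its $(d,e)$-chain. That partner, if inner, exits to this next cell. So the track follows the chain until it meets a cell that is not inner, and then it leaves $R$ within two steps. By Lemma \ref{chain}, the track is determined by the labels of its first two and last two cells and by the number of steps of the chain before the bend. This number is at most $p$.
\end{proof}

\subsection{Diagrams}

In the rest of Section 2, $R$ is a polygon with $n$ corners. Pairing every black cell $c$ of the plane with $c+d$ gives a tatami tiling called a \emph{bond}. There are two horizontal and two vertical bonds, and each dimer belongs to exactly one of them. Bonds are invariant under translations with even coordinate sum. A bond \emph{cuts} a unit edge if it pairs the cells on its two sides. A horizontal bond cuts no horizontal edge, and cuts every second edge of a vertical line; vertical bonds behave symmetrically.

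A \emph{staircase} is a directed lattice path that alternates between a fixed horizontal and a fixed vertical unit step. Each of its edges is the second half of a long side of a dimer lying on the side toward which the path turns next. These dimers determine a horizontal bond on one side of the staircase and a vertical bond on the other. Neither bond cuts an edge of the staircase, however far it is extended. A \emph{ray} is a staircase that starts into the interior of $R$ and is stopped when it next meets $\partial R$. It carries the two bonds of the extended staircase. There are two kinds of \emph{features}.
\begin{itemize}
\item A \emph{spur} is a ray that starts at a reflex corner of $R$.
\item A \emph{cross} has an interior lattice point as its \emph{centre}, and a horizontal or vertical \emph{bar} of length two with this midpoint. Its \emph{arms} are the four rays that go from the centre to the NE, NW, SW and SE with their first step along the bar.
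\end{itemize}
The arms of a cross bound four \emph{sectors}, and the two arms of a sector give it the same bond. This bond is horizontal in the north and south sectors and vertical in the other two. If an end of the bar is on $\partial R$, then two arms coincide and the sector between them is empty. See Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \x/\y in {0/0,0/2,1/1,2/1,3/0,3/2,4/1,7/1,8/0,8/2}
  \draw[fill=gray!20] (\x,\y) rectangle ++(1,2);
\foreach \x/\y in {1/0,1/3,4/0,6/0,4/3,6/3,5/1,5/2}
  \draw (\x,\y) rectangle ++(2,1);
\draw[line width=2pt] (1,4)--(1,3)--(3,3)--(3,4) (1,0)--(1,1)--(3,1)--(3,0) (2,1)--(2,3);
\draw[line width=2pt] (4,4)--(4,3)--(5,3)--(5,1)--(4,1)--(4,0)
  (8,4)--(8,3)--(7,3)--(7,1)--(8,1)--(8,0) (5,2)--(7,2);
\fill (2,2) circle (5pt) (6,2) circle (5pt);
\end{tikzpicture}
\caption{Two coupled crosses, with a vertical and a horizontal bar.}
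\label{fig}
\end{figure}

A \emph{port} of a feature is one of its ends on $\partial R$, together with its edge at that end. Ports are cyclically ordered along $\partial R$, with two possible ports at a reflex corner. A \emph{diagram} is a set of features with the following properties.
\begin{enumerate}
\item[(D1)] For any two features, the ports of one lie strictly between two consecutive ports of the other.
\item[(D2)] The ports divide $\partial R$ into arcs, and each arc receives the same bond from the features at its two ends.
\end{enumerate}
The empty diagram comes with a choice of bond. A boundary edge is \emph{cut} if the bond of its arc cuts it, and a diagram with no cut edges is \emph{perfect}. Both conditions can be checked on the boundary alone.

\begin{lemma}\label{diagram}
\begin{itemize}
\item[(i)] If $T(R,0)>0$, then $R$ has a perfect diagram.
\item[(ii)] A diagram with $m$ cut edges gives a tatami tiling with $m$ monomers, in which the features run along sides of tiles.
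\end{itemize}
\end{lemma}
\begin{proof}
(i) In a dimer-only tatami tiling, call an edge a \emph{seam} if it separates dimers of different bonds. Two parallel dimers with a seam between them share a long side; they form a \emph{bidimer}, and we call this side its bar. Any other seam is a short side of one dimer and half of a long side of another. Direct it away from the midpoint of that long side.

Let $z$ be an interior point. After a rotation, the two cells below $z$ form a dimer. There are four cases for the two cells above $z$.
\begin{itemize}
\item They lie in two horizontal dimers. Then there is no seam at $z$.
\item They form a dimer. Then $z$ is the midpoint of a bar.
\item Both point $N$. Then $z$ is the end of a bar, and two directed seams leave $z$.
\item Exactly one points $N$. Then one directed seam enters $z$ from the north, and one leaves along the bottom of the vertical dimer.
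\end{itemize}
So a directed seam that enters an interior point turns toward the dimer parallel to it, and keeps the same bonds on its two sides. It therefore continues as a ray. Traced backwards, it starts at the end of a bar or on $\partial R$. In the latter case three cells around its starting point are in $R$, so it starts at a reflex corner. Hence the seams form crosses and spurs, no two of which share an edge or an interior point. This gives (D1). The bond along $\partial R$ changes only at ports, which gives (D2), and no edge is cut because all the dimers lie in $R$.

(ii) We first show that features of a diagram do not overlap or cross. A spur is a monotone path. A cross is the union of a rising path and a falling path, each of which contains the bar. These paths turn at every interior point other than a centre.

Suppose that paths $P$ and $P'$ from different features share an edge. If both rise or both fall, follow their common stretch. It cannot reach $\partial R$, as there is no common port, so the paths separate at an interior point where one goes straight. Their last common edge is then in the bar of a cross, and we may switch to the other path of that cross. So assume that $P$ rises and $P'$ falls. Then $P\cap P'$ is a single straight segment with interior ends, and the paths cross along it. Their ends therefore alternate on $\partial R$, contrary to (D1). The same argument excludes two crosses with a common centre.

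Thus two features can meet only at a reflex corner, using its two ports, or at an interior point where both turn. After a small perturbation they are disjoint trees. They divide $R$ into faces, each bounded alternately by arcs of $\partial R$ and by paths joining consecutive ports of a feature. By (D2), each face receives a single bond. Give each cell the bond of its face. This bond cuts no feature edge bounding the face, so the partner of the cell is either in the same face or outside $R$. In the latter case make the cell a monomer. This is a tiling with one monomer for each cut edge.

At an interior point that lies on no feature, the four cells have the same bond. Any other interior point is the start of an edge of a ray, and the dimer along that edge lies in the four cells. So the tiling is tatami.
\end{proof}

The west and east \emph{tips} of a cross are the ends of its bar if the bar is horizontal. If the bar is vertical, both tips are the centre. From a tip, the two arms on that side are staircases that begin with a vertical step. It follows that the bonds of a cross depend only on the parity of the coordinate sum of its tips, and that changing this parity exchanges the east and west bonds.

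Let $f$ be a cross with east tip $(x,y)$, let $y_0<y<y_1$, and put $r=y_1-y_0$. The east arms of $f$, extended if necessary, first reach the heights $y_1$ and $y_0$ at
\begin{equation}\label{ends}
(x+y_1-y-1,\;y_1)\qquad\text{and}\qquad(x+y-y_0-1,\;y_0).
\end{equation}
The west arms obey the mirror image of this formula. We say that a cross $g$ is \emph{coupled} to $f$ across $[y_0,y_1]$ if its west arms first reach these heights one unit east of the points (\ref{ends}). Equivalently, the west tip of $g$ is
\begin{equation}\label{couple}
(x+r-1,\;y_0+y_1-y).
\end{equation}
The tips of $f$ and $g$ then have opposite parity, so the east bond of $f$ is the west bond of $g$. This bond does not cut the two unit edges between their arms, since these are short sides of dimers along the arms.

\subsection{Heights}

For a directed lattice path $\gamma$, let $\omega(\gamma)$ be the number of its edges with a black cell on the left, minus the number with a white cell on the left. A straight path has $|\omega|\le1$, and a staircase of length $\ell$ has $|\omega|=\ell$. Any two boundary points are joined by an arc of $\partial R$ with $|\omega|\le n$. For a simple closed counterclockwise path, $\omega/4$ is the number of black cells enclosed minus the number of white ones. This gives the following fact about any tiling of $R$.
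\begin{enumerate}
\item[(F)] A simple closed lattice path $\gamma$ in $R$ that bisects $j$ dimers encloses at least $|\omega(\gamma)|/4-j$ monomers of one colour.
\end{enumerate}

For a cross $f$, let $Q(f)$ be the largest axis-parallel square in $R$ with the same centre. Call $f$ \emph{snug} if each arm ends within distance $n$ of the corresponding corner of $Q(f)$.

\begin{lemma}\label{snug}
In a perfect diagram, every spur has length at most $n$ and every cross is snug.
\end{lemma}
\begin{proof}
Take the tiling given by Lemma \ref{diagram}(ii). By (F), there is a function $H$ on lattice points whose increment along every path of tile sides is $\omega$; this is the height function of \cite{T}. Its values on $\partial R$ differ by at most $n$, which bounds the spurs.

The values of $H$ at opposite corners of a cell differ by $2$, and at adjacent corners by at most $3$. Let $Q(f)$ have centre $z$ and side $2\rho$. It contains a lattice point $q$ of $\partial R$, which can be reached from $z$ by $\rho$ diagonal steps and at most one unit step. So $|H(q)-H(z)|\le2\rho+3$, and the length $\ell$ of any arm satisfies $2\rho-1\le\ell\le2\rho+3+n$. After $2\rho$ steps the staircase of the arm is at a corner of $Q(f)$. The arm ends within distance $(n+4)/2\le n$ of this corner.
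\end{proof}

\section{Counting and complexity results}

\subsection{Counting tilings}

Let $R$ be any region, and let $\Gamma$ be the plane graph formed by the corners and sides of its cells. It has $O(p^2)$ vertices.

A \emph{state} of an edge of $\Gamma$ assigns a candidate track to each of the one or two cells of $R$ containing the edge. The state is \emph{closed} if the first step of one of these tracks crosses the edge. In that case we require the rest of that track to be the other track, or to be empty if the edge is on $\partial R$. All other states are \emph{open}.

A \emph{node} at a vertex $z$ of $\Gamma$ assigns a candidate track, and hence a label, to each cell of $R$ at $z$, subject to four conditions.
\begin{enumerate}
\item[(N1)] It induces a state on every edge at $z$.
\item[(N2)] If a cell points across an edge at $z$, then the cell on the other side is in $R$ and points back.
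\item[(N3)] If $z$ is interior, then some cell points across an edge at $z$.
\item[(N4)] The track of the cell northeast of $z$, if this cell is in $R$, starts as (E1)--(E4) prescribe.
\end{enumerate}
Condition (N4) makes sense because the exit of $c$ depends only on $R$ and on the labels of $c$ and $c-(1,1)$. There are $O(p^6)$ nodes in all.

A \emph{selection} is a choice of one node at each vertex such that adjacent nodes induce the same state on the edge between them. In a selection the four corners of a cell agree on its track. The labels form a tatami tiling by (N2) and (N3). By (N4) and induction on length, the chosen tracks are the true tracks of this tiling. So selections are in bijection with tatami tilings.

The next lemma says that agreement on closed edges is automatic. Given integer weights $\mu$ on the nodes, let $\mu_z(s)$ be the total weight of the nodes at $z$ that induce the state $s$. Call a state $s$ of the edge $zz'$ \emph{balanced} if $\mu_z(s)=\mu_{z'}(s)$.

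\begin{lemma}\label{balance}
If all open states are balanced, then all states are balanced, and the total weight of the nodes at $z$ does not depend on $z$.
\end{lemma}
\begin{proof}
Let $s$ be closed, and let $\pi$ be the track in $s$ that starts by crossing the edge, out of the cell $c$ say. We use downward induction on the length of $\pi$. Add up $\mu_z(s')-\mu_{z'}(s')$ over the four sides $zz'$ of $c$, taken counterclockwise, and over all states $s'$ of these sides that assign $\pi$ to $c$. The sum telescopes to zero. Every $s'\ne s$ in the sum is either open, or closed by a track longer than $\pi$, and so is balanced. Hence $s$ is balanced. The last claim follows by summing over all states of an edge, since $\Gamma$ is connected.
\end{proof}

\begin{theorem}\label{count}
For a region $R$ with perimeter $p$ and $h$ holes, all the numbers $T(R,m)$ can be computed in time $2^{O(h)}p^{O(1+\sqrt h)}$. The same is true if some tiles are laid in advance.
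\end{theorem}
\begin{proof}
Regard a node at $z$ as a piece with one half-edge for each open state $s$ that it induces. The \emph{type} of this half-edge is $(s,z)$. Two half-edges may be joined if they have the same state and belong to opposite ends of its edge. Fix a vertex $z_0$. An \emph{assembly} is a finite connected graph made from copies of nodes, in which all half-edges are joined and exactly one piece, the \emph{root}, is at $z_0$. We do not forbid pieces to overlap.

Apply Lemma \ref{balance} to the multiplicities of the nodes in an assembly. It shows that there is exactly one piece at every vertex, and that the pieces form a selection. Conversely, a selection has one closed edge for each cell. Delete these edges from $\Gamma$ in order of increasing track length. Each deletion merges a new cell into the outer face or a hole, so the graph stays connected. In the end it has $h+1$ faces. Thus assemblies, up to isomorphism, are in bijection with tatami tilings, and each is a planar graph with $h$ independent cycles.

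Give a node $\nu$ the weight $w(\nu)=t$ if its northeast cell is a monomer, and $w(\nu)=1$ otherwise. Discard the nodes that contradict a tile laid in advance. We must compute the total weight $\sum_mT(R,m)t^m$ of all assemblies.

A \emph{branch} is a finite tree of pieces, none at $z_0$, with exactly one unjoined half-edge. Let $B(\sigma)$ be the total weight of the branches in which this half-edge has type $\sigma$. Writing $\bar\tau$ for the type that can be joined to $\tau$, we have
\begin{equation}\label{branch}
B(\sigma)=\sum_{\nu}w(\nu)\prod_{\tau\ne\sigma}B(\bar\tau).
\end{equation}
Here $\nu$ runs over the nodes not at $z_0$ that have a half-edge of type $\sigma$, and $\tau$ runs over the other half-edges of $\nu$.

Apply Lemma \ref{balance} to the difference of the multiplicities in two branches of the same type. The total weight at $z_0$ is zero, so the two branches have the same number of pieces. We can therefore find the types that have branches, and their sizes, by working upward through (\ref{branch}). We then evaluate (\ref{branch}) in order of increasing size. Sizes greater than the number of vertices of $\Gamma$ may be ignored, so all coefficients have polynomially many digits. If $h=0$, an assembly is a root with a branch on each half-edge, and we are done.

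For $h>0$, define a \emph{link} like a branch, but with two unjoined half-edges. Again by Lemma \ref{balance}, all links with a given pair of types have the same size. Their total weights satisfy a recurrence like (\ref{branch}), obtained by removing the piece at the first unjoined half-edge, and are computed in the same way.

The \emph{core} of an assembly is obtained by repeatedly deleting leaves and then suppressing vertices of degree two, always keeping the root. Mark each remaining half-edge with its compass direction. A core is a connected rooted planar multigraph with at most $3h$ edges, and its marks leave it no nontrivial automorphism. There are $2^{O(h)}$ possible cores. They can be listed in time $2^{O(h)}$, for example from the usual encoding of a planar map by a spanning tree and its dual.

An assembly with a given core is specified uniquely by three choices:
\begin{itemize}
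\item a type for each half-edge of the core, of the marked direction;
\item a compatible node at each vertex of the core, at $z_0$ precisely for the root, with branches on its other half-edges;
\item a link or a direct join for each edge of the core.
\end{itemize}
So the total weight for this core is a sum over $O(h)$ variables, each with $p^{O(1)}$ values, of a product with one known factor for each vertex and each edge. The incidence graph of variables and factors is planar and has bounded degree. By the planar separator theorem \cite{LT} it has a tree decomposition of width $O(\sqrt h)$. Eliminating the variables along this decomposition takes time $p^{O(1+\sqrt h)}$.
\end{proof}

\subsection{Dimer-only tilings of large polygons}

Let $R$ be a polygon with $n$ corners, given in binary. By Lemma \ref{diagram} we must decide whether it has a perfect diagram. Such a diagram may have exponentially many crosses, but we will see that most of them can be handled in bulk. The square of a cross and the ends of a ray can be found in polynomial time by examining the sides of $R$ one by one.

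Let $f$ be snug. Call a vertical side of $Q(f)$ \emph{near} if its abscissa is within $4n$ of the abscissa of a corner of $R$. Define near horizontal sides in the same way, using ordinates. Every arm ends on a side of $R$, so at each corner of $Q(f)$ at least one side is near. There are three cases. If at least three sides are near, then $f$ is \emph{pinned}. If the west and east sides are not near, then $f$ is a \emph{horizontal slider}. Otherwise it is a \emph{vertical slider}. Three sides determine a square, so there are $O(n^6)$ pinned crosses. We discuss horizontal sliders; everything applies to vertical ones after reflection in the line $x=y$.

The vertical lines through the corners divide $R$ into $O(n^2)$ rectangles, called \emph{strips}. The top and bottom of a strip lie in $\partial R$.

\begin{lemma}\label{strip}
Let $f$ be snug, and suppose that the abscissa of the east side of $Q(f)$ is more than $n$ from that of every corner. Then this side lies in a single strip $[x_0,x_1]\times[y_0,y_1]$, the \emph{east strip} of $f$. The east arms of $f$ end on the top and bottom of this strip, at the points (\ref{ends}). The same holds on the west.
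\end{lemma}
\begin{proof}
The side is a vertical segment in $R$, so it lies in one strip. The NE arm first meets the boundary of $Q(f)$ one step before the NE corner, at a point of this strip. As $f$ is snug, it then stays away from the vertical sides of the strip. So it ends when it first reaches height $y_1$. The SE arm is similar.
\end{proof}

Now let $f$ be a horizontal slider in a perfect diagram. Let $X=[x_0,x_1]\times[y_0,y_1]$ be its east strip, and let its east arms end at $(u,y_1)$ and $(v,y_0)$. We use the following observation twice.
\begin{enumerate}
\item[($*$)] A feature of the diagram with a port on the top or bottom of $X$ within distance $2$ of $(u,y_1)$ or $(v,y_0)$ is a cross. Its other arm on the same side, west or east, ends on the opposite side of $X$.
\end{enumerate}
Indeed, the abscissa of the port is more than $3n-2$ from that of every corner. By Lemma \ref{snug} the feature is not a spur, and Lemma \ref{strip} applies to the relevant side of its square.

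\begin{lemma}\label{successor}
The diagram contains a cross coupled to $f$ across $[y_0,y_1]$, whose west arms end at $(u+1,y_1)$ and $(v+1,y_0)$. It is either pinned or a horizontal slider. The mirror statement holds on the west of $f$.
\end{lemma}
\begin{proof}
The arc east of $(u,y_1)$ has a vertical bond, which cuts one of any two consecutive horizontal edges. So there is a port at $(u+1,y_1)$. By ($*$) it belongs to a cross $g$. The last edge there points north and has a vertical bond to its west, so it is on the NW arm of $g$. In particular $g\ne f$, and the SW arm of $g$ ends on the bottom of $X$. Likewise some cross $g'\neq f$ has its SW arm ending at $(v+1,y_0)$ and its NW arm ending on the top of $X$.

By (D1), distinct features with ports on both the top and the bottom of $X$ come in the same order on both. Since $g$ immediately follows $f$ on the top and $g'$ does so on the bottom, $g=g'$. The top of $Q(g)$ is near, so $g$ is not a vertical slider.
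\end{proof}

Thus the horizontal sliders of a perfect diagram form \emph{trains}. A train is a sequence of coupled crosses, from west to east, whose first and last members are pinned and whose other members are sliders. Call the diagram \emph{sorted} if in every train the sliders with vertical bars precede those with horizontal bars, and the reflected statement holds for vertical sliders.

\begin{lemma}\label{sorted}
If $R$ has a perfect diagram, then it has a sorted one.
\end{lemma}
\begin{proof}
Choose a perfect diagram that minimizes the sum of all coordinates of all centres. Suppose that a horizontal slider $f$ with a horizontal bar is followed in its train by a slider $g$ with a vertical bar. Keep the notation $X,u,v$ for $f$. Move both centres one unit west and rotate both bars. The west tip of $f$ and the east tip of $g$ stay fixed, and the other two tips move two units west. No bond changes.

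The west arms of $f$ and the east arms of $g$ keep their ports. Consider a point on one of the four shifted arms. If its height is strictly between those of the bottom and top of the old square, then it lies in that square or within distance $2$ of it, in an adjoining strip. So it is interior. Any other point of these arms lies in $X$. The four arms therefore end on the top and bottom of $X$, two units west of their old ends.

No third feature has a port at $(u-1,y_1)$ or $(u-2,y_1)$. Indeed, the NW arm of $f$ ends at abscissa at most $u-2$, so such a port would lie in the part of $\partial R$ belonging to the north sector of $f$. By ($*$) the feature would also have a port on the bottom of $X$. But the bottom of $X$ contains the SE port of $f$ and neither northern port, so it is disjoint from that part. This contradicts (D1). The same argument applies at $(v-1,y_0)$ and $(v-2,y_0)$.

Hence (D1) and (D2) survive the move, in which a north or south sector may become empty or cease to be so. On the top and on the bottom of $X$, one arc with a horizontal bond loses two horizontal edges, another gains two, and the unit arc between them moves by $(-2,0)$. No edge becomes cut. The new diagram is perfect and has a smaller sum, a contradiction. Vertical sliders are treated in the same way.
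\end{proof}

Call a slider \emph{plain} if its two strips are the same.

\begin{lemma}\label{list}
In polynomial time one can compute a list $\mathcal L$ of features that contains every feature of every sorted perfect diagram, except possibly its plain sliders.
\end{lemma}
\begin{proof}
List all $O(n)$ spurs and all pinned crosses. In a sorted train, a slider with a vertical bar is obtained from the first member by repeatedly applying (\ref{couple}) with vertical bars. We simulate this from every pinned cross whose east arms end on the top and bottom of a strip $[x_0,x_1]\times[y_0,y_1]$.

Let $(x,y)$ be the east tip of the current cross, and $r=y_1-y_0$. Up to and including the next slider that is not plain, the centres are
\[
(x+j(r-1),\;y^{(j)}),\qquad j=1,2,\dots,
\]
where $y^{(j)}=y$ for even $j$ and $y^{(j)}=y_0+y_1-y$ for odd $j$. The abscissa at which the $j$th NW arm reaches height $y_1$ increases with $j$. For the slider that we seek it is less than $x_1$. For the following value of $j$ it is greater than $x_1$, by (\ref{ends}), because the square of that slider extends beyond $x_1$ and its top is at height at most $y_1$. So we can find the only possible $j$ by binary search.

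If the resulting cross is a horizontal slider with this west strip and a different east strip, we list it and repeat from it. Otherwise we stop. Each repetition passes the abscissa of a corner, so there are at most $n$. Sliders with horizontal bars are found similarly from the last member of the train, and vertical sliders by reflection.
\end{proof}

\begin{theorem}\label{decide}
Given a polygon $R$ in the corner representation, one can decide in polynomial time whether $T(R,0)>0$.
\end{theorem}
\begin{proof}
In a train of a sorted perfect diagram, consider a maximal block of $j\ge1$ plain sliders. It lies in one strip $X$, between two crosses $f,g\in\mathcal L$. If $f$ has east tip $(x,y)$ and $b$ bars in the block are horizontal, then the west tip of $g$ is
\begin{equation}\label{run}
\bigl(x+(j+1)(r-1)+2b,\;y^{(j+1)}\bigr),\qquad 0\le b\le j,
\end{equation}
in the notation of the last proof. No other feature has a port on the top of $X$ between the ports of the block. By (D1) it would have all its ports there, which is impossible both for a spur and for a cross. The same holds on the bottom.

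Conversely, take any $f,g\in\mathcal L$ whose facing arms end on the top and bottom of a strip $X$, away from its vertical sides. Condition (\ref{run}) confines $j$ to an interval and imposes parity conditions, so it can be tested in polynomial time. Given a solution, (\ref{couple}) produces $j$ coupled crosses in $X$ between $f$ and $g$. They satisfy (D1) and (D2) among themselves, and cut no edge between their ports.

For each such pair $f,g$, add one block to $\mathcal L$ as a single \emph{object}. Its ports are the west ports of its first cross and the east ports of its last, and it has their west and east bonds. These data depend only on $f$ and $g$. Its top and bottom arcs are \emph{sealed}, meaning that they may contain no other port and need no further check. Add the reflected objects too, and regard the features in $\mathcal L$ as objects without sealed arcs. By Lemmas \ref{diagram}, \ref{sorted} and \ref{list}, $T(R,0)>0$ if and only if some set of objects respects the seals and forms a perfect diagram.

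Open $\partial R$ at a convex corner, and number all ports of all objects $1,\dots,M$ in order. They divide $\partial R$ into gaps $G_0,\dots,G_M$, with port $i$ just before $G_i$. Let $A(i,k,\beta)$ mean that objects with ports in $\{i+1,\dots,k\}$ can be chosen to satisfy all conditions on $G_i,\dots,G_k$, with the bond $\beta$ on $G_i$ and $G_k$. This holds if and only if $\beta$ cuts no edge of $G_i$ and one of the following is true.
\begin{itemize}
\item $i=k$, or $i<k$ and $A(i+1,k,\beta)$ holds.
\item Some object has ports $i+1=s_1<\dots<s_q\le k$, gives the bond $\beta$ to its arc from $s_q$ round to $s_1$, and $A(s_q,k,\beta)$ holds. Moreover $A(s_l,s_{l+1}-1,\beta_l)$ holds for each of its unsealed arcs $(s_l,s_{l+1})$, where $\beta_l$ is the bond it gives to that arc.
\end{itemize}
To test a gap for cut edges, it is enough to examine two edges of each straight piece. The table has polynomial size, and $T(R,0)>0$ exactly when $A(0,M,\beta)$ holds for some $\beta$.
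\end{proof}

\subsection{Minimizing the number of monomers}

We reduce from the NP-complete problem \textsc{Partition} \cite{K}: given positive integers $a_1,\dots,a_k$, are there signs $\varepsilon_i$ with $\sum\varepsilon_ia_i=0$? Let $C$ be a sufficiently large absolute constant. After scaling, we may assume that every $a_i$ is a multiple of $2Ck+1$. Put
\[
A=\sum a_i,\qquad w=30A,\qquad r=10w,\qquad \Lambda=4r^2.
\]
Let $R$ be the corridor $[0,(k+1)\Lambda]\times[0,r]$ together with the $k$ \emph{bumps}
\[
[i\Lambda,\,i\Lambda+w]\times[r,\,r+2a_i],\qquad 1\le i\le k.
\]
This polygon has $n=4k+4$ corners, and equally many black and white cells. The idea is that bump $i$ costs $a_i$ monomers, all of one colour, and that either colour can be arranged.

\begin{lemma}\label{yes}
If $\sum\varepsilon_ia_i=0$ for some signs, then $T(R,A)>0$.
\end{lemma}
\begin{proof}
We build a diagram of crosses $f_1,f_2,\dots$ from west to east. The west tip of $f_1$ is $(r/2,r/2)$. Normally $f_{j+1}$ is coupled to $f_j$ across $[0,r]$. At bump $i$ we arrange for the NE arm of some $f_j$ to end at $(u,r)$ with $u\in\{i\Lambda-1,i\Lambda\}$, and we couple $f_{j+1}$ to $f_j$ across $[0,r+a_i]$ instead. If $f_j$ has its centre at height $y_j$, then by (\ref{couple}) the quantity
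\[
\delta_j=(-1)^j(y_j-r/2)
\]
is unchanged by a normal step, and changes by $(-1)^{j+1}a_i$ at bump $i$. In particular $|\delta_j|\le A$ throughout.

We can prescribe the parity of $j$ at each bump. Suppose that the NE arm of the last cross placed ends at abscissa $u_0$. Take $s$ further normal steps, with $b$ horizontal bars among the new crosses. The last NE arm then ends at $U(s)+2b$, where
\[
U(s+2)=U(s)+2(r-1),\qquad U(s+1)\not\equiv U(s)\pmod2,\qquad U(s)\le u_0+s(r-1)+2A.
\]
Any $b$ with $0\le b\le s$ is allowed. Using $s\ge r$ of a prescribed parity, we can therefore reach one of any two consecutive integers beyond $u_0+2r^2$. Using both parities, we can reach any such integer. The bumps are far enough apart for this.

Choose the parities so that $\delta$ changes by $\varepsilon_ia_i$ at bump $i$. After the last bump $\delta=0$, and we finish with a cross whose east arms both end one unit from the east wall.

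It remains to count cut edges. At bump $i$, the NW staircase of $f_{j+1}$ enters the bump and first reaches height $r+2a_i$ at abscissa $u+1$. If $u=i\Lambda$, the arm ends there. If $u=i\Lambda-1$, it ends one step earlier, on the west wall of the bump. The last edge of that wall is then an edge of the extended staircase, and is not cut. In both cases the arc between $f_j$ and $f_{j+1}$ has a vertical bond. It consists of vertical edges and one horizontal edge, which is the edge from $(u,r)$ to $(u+1,r)$ or its translate by $(0,2a_i)$. None of these is cut.

The NE arm of $f_{j+1}$ ends at an abscissa between $i\Lambda+w$ and $i\Lambda+2r$. So the east wall of the bump has a horizontal bond, and exactly $a_i$ of its edges are cut. Every other arc either is horizontal with a horizontal bond, or is the unit arc of a coupling, or consists of an end wall of the corridor and two such unit edges, with a vertical bond. These have no cut edges. Now apply Lemma \ref{diagram}(ii).
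\end{proof}

\begin{lemma}\label{no}
In a tatami tiling of $R$ with at most $A$ monomers, there are at least $a_i-C$ monomers of one colour within distance $3r$ of bump $i$.
\end{lemma}
\begin{proof}
All constants implied by $O(1)$ are absolute. Given a $(d,e)$-chain, take the corner of each of its cells in the direction $-d-e$. Join consecutive corners by two edges, along sides of the chain cells that do not bisect their dimers. This gives a simple path made of two staircases. All the cells have one colour, and they lie on one side of the path before the bend and on the other side after it. So a chain with $s$ steps before its bend and $s'$ after it has $|\omega|=2|s-s'|$.

Call a chain \emph{deep} if it has a straight stretch that descends from height at least $r-2w$ to the bottom row. There is no deep chain. Otherwise, join the upper end of the path of this stretch vertically to the top of $R$, join its lower end to the bottom, and close up along $\partial R$. The resulting simple closed path has $|\omega|\ge2(r-2w)-n-O(1)$, and bisects at most $2w+2A+O(1)$ dimers. By (F) it encloses at least $58A-k-O(1)>A$ monomers.

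The middle third of the top of bump $i$ has more than $A$ disjoint $4\times4$ blocks directly beneath it, so one of them contains no monomer. We claim that a horizontal dimer covers a cell in rows $2$ to $4$ of this block, counted from the top. If not, two adjacent cells in row $2$ cannot point the same way, since that would force a horizontal dimer beneath their dimers. So row $2$ contains three consecutive cells pointing $N,S,N$. The cell above the middle one is then a monomer, a contradiction.

Translate so that this horizontal dimer consists of the cells $(0,0)$ and $(1,0)$. The cells $(x,y)$ of $R$ in the cone $y\le0$, $y\le x\le1-y$ are all inner, except those in the bottom row. Consider the $(E,S)$-chain from $(0,0)$ and the $(W,S)$-chain from $(1,0)$. They descend the two edges of the cone. Neither is deep, so both bend and then ascend. Each ends either inside the bump or in the top row of the corridor.

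Suppose that both end inside the bump. Then they stay within its $w$ columns. By Lemma \ref{chain}, at their bends there are cells $(-\alpha,-\alpha)$ and $(1+\beta,-\beta)$ pointing $N$, with $\alpha,\beta\ge1$ and $\alpha+\beta\le w$. Follow the $(N,E)$-chain from the first cell and the $(N,W)$-chain from the second. Both stay in the cone, so both reach the bottom row. If the first makes $\beta+1$ steps without bending, then $(\beta-\alpha+1,\,-\alpha-\beta-1)$ points $N$. If the second makes $\alpha$ steps without bending, then the cell directly above this one points $N$. These cannot both happen. So one of the two chains bends at most $w$ rows below our dimer, and it is deep, a contradiction.

Hence one of the two chains from our dimer ends in the top row of the corridor. Its path ends on $\partial R$ and has $|\omega|=4a_i-O(1)$. Join its start to the top of the bump by at most three edges, and close up along three straight pieces of $\partial R$. By (F), this path encloses at least $a_i-O(1)$ monomers of one colour. They are all within distance $3r$ of the bump.
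\end{proof}

\begin{theorem}\label{hard}
Given a polygon $R$ in the corner representation and an integer $m$ in binary, it is NP-hard to decide whether $R$ has a tatami tiling with at most $m$ monomers.
\end{theorem}
\begin{proof}
Use the polygon above, with $m=A$. If the instance of \textsc{Partition} has a solution, then Lemma \ref{yes} gives a tiling.

Conversely, take a tiling with at most $A$ monomers. By Lemma \ref{no} we can choose $a_i-C$ monomers of one colour near each bump $i$. Put $\varepsilon_i=1$ if they are black and $\varepsilon_i=-1$ if they are white. These sets are disjoint, so at most $Ck$ monomers remain. The tiling has equally many black and white monomers. Therefore $|\sum\varepsilon_i(a_i-C)|\le Ck$, and $|\sum\varepsilon_ia_i|\le2Ck$. The last sum is a multiple of $2Ck+1$, so it is zero.
\end{proof}

\section{Open problems and further research}

\subsection{Polygons}

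Theorems \ref{count} and \ref{hard} show that the driveway problem for polygons is NP-hard only in the weak sense. We have not shown that it belongs to NP in the corner representation, where a tiling may have exponentially many features. It would also be interesting to know whether Theorem \ref{decide} extends to any fixed number of monomers, and whether the least number of monomers can be approximated well in polynomial time.

\subsection{Regions with holes}

By \cite{ER}, the dependence on $h$ in Theorem \ref{count} cannot be made polynomial unless $\mathrm P=\mathrm{NP}$. Can the running time be improved to $f(h)\,p^{O(1)}$ for some function $f$? In the corner representation we do not know the complexity of dimer-only tiling even with one hole. Lemma \ref{snug} then fails, because the heights on different boundary components can be far apart.

\subsection{Other local rules}

Knuth suggested forbidding three tiles to meet at a reflex corner of the region (see \cite{ER}). This is one more condition on nodes, so Theorem \ref{count} holds for his variant as well. More generally, its proof uses only that every tiling has a locally checkable forest of paths to the boundary, with polynomially many possibilities for each path. Do the tatami tilings by lozenges proposed in \cite{ER} have such a forest?

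\begin{thebibliography}{99}

\bibitem{AAAR} A. Aamand, M. Abrahamsen, T. D. Ahle and P. M. R. Rasmussen, Tiling with squares and packing dominos in polynomial time, \emph{ACM Trans. Algorithms} 19(3) (2023), Article 30.

\bibitem{ABCR} V. Alvarez, K. Bringmann, R. Curticapean and S. Ray, Counting triangulations and other crossing-free structures via onion layers, arXiv:1312.4628.

\bibitem{E} A. Erickson, Tatami Maker: a combinatorially rich mechanical game board, arXiv:1301.5969.

\bibitem{ER} A. Erickson and F. Ruskey, Domino tatami covering is NP-complete, \emph{IWOCA 2013}; arXiv:1305.6669.

\bibitem{ERSW} A. Erickson, F. Ruskey, M. Schurch and J. Woodcock, Auspicious tatami mat arrangements, arXiv:1103.3309; published as Monomer-dimer tatami tilings of rectangular regions, \emph{Electron. J. Combin.} 18(1) (2011), P109.

\bibitem{K} R. M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

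\bibitem{LT} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{MM} D. Marx and T. Miltzow, Peeling and nibbling the cactus: subexponential-time algorithms for counting triangulations and related problems, arXiv:1603.07340.

\bibitem{PY} I. Pak and J. Yang, Tiling simply connected regions with rectangles, \emph{J. Combin. Theory Ser. A} 120 (2013), 1804--1816.

\bibitem{RW} F. Ruskey and J. Woodcock, Counting fixed-height tatami tilings, \emph{Electron. J. Combin.} 16(1) (2009), R126.

\bibitem{T} W. P. Thurston, Conway's tiling groups, \emph{Amer. Math. Monthly} 97 (1990), 757--773.

\end{thebibliography}

\end{document}
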